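\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,paralist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\Rp{\mathbb{R}_+}
\def\Rpn{\Rp^n}
\def\Rpnn{\Rp^{n\times n}}
\def\intl{\operatorname{Intl}}
\def\supp{\operatorname{supp}}
\def\diag{\operatorname{diag}}

\title{On commuting matrices with distinct Perron roots:\\
one short proof for max algebra and nonnegative algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary: 15A80, 15B48, secondary: 15A27, 15A18}
\keywords{Max algebra, nonnegative matrices, commuting matrices, common
eigenvectors, Frobenius normal form}

\begin{document}

\begin{abstract}
Katz, Schneider and Sergeev showed that commuting matrices, each having
classes with distinct Perron roots, share their classes, access relations and
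spectral classes, and they determined the eigenvalues of polynomials in such
matrices. We give a short proof which is the same in max algebra and in
classical nonnegative algebra, and which assumes only the Perron--Frobenius
theorem for irreducible matrices. It also yields, in nonnegative algebra, a
part of the theorem originally obtained for max algebra alone. We add a short
proof of their theorem on common eigennodes.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Frobenius~\cite{Fro}, the eigenvalues of commuting complex
matrices can be matched so that polynomials in the matrices may be evaluated
eigenvalue by eigenvalue. Katz, Schneider and Sergeev~\cite{KSS} found a
counterpart for nonnegative matrices. If the classes of each matrix have
distinct Perron roots, then the matrices have the same classes and access
relations, and the matching is given by their common spectral classes. This is
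the main structure theorem of that paper~\cite[Theorems~4.8 and~4.8A]{KSS};
see \cite{MPS,AJM} for later uses.

The proof in~\cite{KSS} draws on two theories. Common eigenvectors come from
the finite generation of eigencones and of their intersections. The rest comes
from the spectral theorem for reducible matrices, which has different forms in
the two algebras, through a study of matrices commuting with an irreducible
one. Shpiz, Litvinov and Sergeev~\cite{SLS} later removed finite generation
from the first step. For this they quote the Kre\u{\i}n--Rutman theorem in the
classical case. In max algebra they use either Brouwer's theorem with a
nonlinear projector, or an analysis of minimal invariant cones due to Shpiz.

Our aim is to prove the whole theorem without these tools. There are three
simplifications.
\begin{enumerate}[1.]
\item The access relations are compared first, by looking at a single block of
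the equation $AB=BA$. No common eigenvector is needed for this.
\item The common eigenvectors are taken from a cone defined by an
\emph{inequality}. This cone is visibly nontrivial, so no spectral theorem for
reducible matrices is needed.
\item The sum of the matrices is handled by transposition. This works in both
algebras, and removes an exception made in~\cite[Theorem~4.8A]{KSS}.
\end{enumerate}

Section~\ref{s:spectral} contains the definitions and the one result that we
quote. Section~\ref{s:common} gives an elementary proof that invariant cones
contain common eigenvectors. The main theorem is Theorem~\ref{t:main} in
Section~\ref{s:fnf}. Section~\ref{s:nodes}, which is not needed for it, treats
common eigennodes, and Section~\ref{s:classical} comments on the classical
case.

Throughout, $\Rp$ carries the usual multiplication and an addition $a+b$, which
is either the usual sum (\emph{nonnegative algebra}) or $\max(a,b)$ (\emph{max
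algebra}). Sums and products of matrices are formed accordingly. In both cases
they are continuous and preserve the entrywise order. Sections
\ref{s:spectral}--\ref{s:fnf} may be read with either meaning of $+$.

\section{The spectral problem in the two algebras}\label{s:spectral}

An \emph{eigenvector} of $A\in\Rpnn$ is a nonzero $x\in\Rpn$ with
$Ax=\lambda x$, and $\lambda$ is then an \emph{eigenvalue}. In nonnegative
algebra these are the distinguished eigenvalues. We put
$V(A,\lambda)=\{x\in\Rpn\mid Ax=\lambda x\}$ and $\supp x=\{i\mid x_i>0\}$. A
\emph{cone} is a subset of $\Rpn$ stable under $+$ and under multiplication by
nonnegative scalars. It is \emph{nontrivial} if it contains a nonzero vector.
The word \emph{closed} refers to the Euclidean topology.

The digraph of $A$ has nodes $N=\{1,\ldots,n\}$ and an edge $(i,j)$ whenever
$a_{ij}>0$. Node $i$ has \emph{access} to node $j$ if there is a path, possibly
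of length zero, from $i$ to $j$. The \emph{classes} of $A$ are the strongly
connected components, and $A$ is \emph{irreducible} if there is only one.
Access induces a partial order $\mu\to\nu$ on the classes, which is the
transitive closure of the reduced digraph. We write $\intl(\nu)$ for the set of
classes $\mu$ with $\mu\to\nu$, and also for their union. Blocks of matrices
and vectors are denoted by $A_{\mu\nu}$ and $x_\mu$.

The \emph{Perron root} of a matrix is its spectral radius in nonnegative
algebra, and its maximal cycle geometric mean (zero if there is no cycle) in
max algebra. The Perron root $\alpha^\nu$ of a class $\nu$ is that of
$A_{\nu\nu}$. We say that $A$ has \emph{distinct roots} if
$\alpha^\mu\neq\alpha^\nu$ for $\mu\neq\nu$. A class $\nu$ is \emph{spectral}
if $\intl(\nu)=\{\nu\}$, or if $\alpha^\nu>0$ and $\alpha^\mu\leq\alpha^\nu$
for all $\mu\in\intl(\nu)$. It is \emph{premier spectral} if
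$\alpha^\mu<\alpha^\nu$ for all $\mu\in\intl(\nu)$ other than $\nu$. Premier
spectral classes are spectral, and the converse holds when $A$ has distinct
roots.

We quote only the following form of the Perron--Frobenius theorem,
see~\cite[Chapter~2]{BP} for nonnegative algebra and~\cite[Chapter~4]{But} for
max algebra.

\begin{proposition}\label{p:pf}
If $A$ is irreducible with Perron root $\alpha$, then there are positive
vectors $u$ and $v$ such that $u^TA=\alpha u^T$ and $Av=\alpha v$.
\end{proposition}

We call $u$ and $v$ left and right \emph{Perron vectors}. Multiplying by $u^T$,
we see that for irreducible $A$ and nonzero $x\in\Rpn$,
\begin{equation}\label{e:pf}
Ax\leq\lambda x\ \Rightarrow\ \alpha\leq\lambda\,,\qquad
Ax=\lambda x\ \Rightarrow\ \alpha=\lambda\,.
\end{equation}

\section{Common eigenvectors in invariant cones}\label{s:common}

The two statements of this section are known~\cite[Lemma~1.2 and
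Theorem~2.1]{SLS}. The first proof is in the style of Wielandt~\cite{Wie}.
Minimizing $\lambda$ and then iterating is how Schneider~\cite{Sch} treats
irreducible matrices in both algebras, and a sum of iterates like $z$ below
occurs in the argument of Shpiz presented in~\cite[Section~3.2]{SLS}. Combined
as follows, these devices require no minimal cone and no distinction between
the algebras.

\begin{lemma}\label{l:cone}
If $K$ is a nontrivial closed cone and $AK\subseteq K$, then $K$ contains an
eigenvector of $A$.
\end{lemma}

\begin{proof}
As $K$ is stable under addition, it has an element $w$ whose support contains
the supports of all the others. Then $Aw\leq\lambda w$ for large $\lambda$. By
compactness of $\{x\in K\mid \max_i x_i=1\}$, there is a least $\lambda\geq0$
such that $Ax\leq\lambda x$ for some nonzero $x\in K$. If $\lambda=0$, then $x$
is an eigenvector. Otherwise divide $A$ by $\lambda$, so that $\lambda=1$. The
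sequence $x\geq Ax\geq A^2x\geq\cdots$ converges to some $y\in K$ with $Ay=y$,
and it remains to show that $y\neq0$.

If $y=0$, then $2A^kx\leq x$ for some $k\geq1$. Put $B=2^{1/k}A$ and
\[
z=x+Bx+\cdots+B^{k-1}x\,.
\]
This is a nonzero element of $K$, and $B^kx\leq x$ gives $Bz\leq z$. Thus
$Az\leq2^{-1/k}z$, contrary to the minimality of $\lambda$.
\end{proof}

\begin{theorem}\label{t:common}
Let $A_1,\ldots,A_r\in\Rpnn$ commute in pairs. Every nontrivial closed cone $K$
invariant under all of them contains a common eigenvector.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:cone}, the closed cone $K\cap V(A_1,\lambda)$ is nontrivial for
some $\lambda$. It is invariant under each $A_i$, since $A_1x=\lambda x$
implies $A_1A_ix=\lambda A_ix$. Replace $K$ by this cone and repeat with
$A_2,\ldots,A_r$.
\end{proof}

\section{Frobenius normal forms and distinct roots}\label{s:fnf}

The first lemma adapts the familiar argument for the equation $AX=XB$ with
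triangular coefficients. In~\cite{KSS}, an identity like~\eqref{e:block} is
used for pairs of classes covering one another, after the classes have been
shown to coincide. An extremal choice of the pair makes that preparation
unnecessary.

\begin{lemma}\label{l:access}
Let $A,B\in\Rpnn$ commute, and let $A$ have distinct roots. If $b_{ij}>0$, then
$i$ has access to $j$ in the digraph of $A$.
\end{lemma}

\begin{proof}
Put $A$ in Frobenius form, that is, number its classes so that $\mu\to\nu$
implies $\mu\geq\nu$. Partition $B$ in the same way. If the lemma fails, there
are classes with $B_{\mu\nu}\neq0$ and $\mu\not\to\nu$. Choose such a pair with
the integer $\mu-\nu$ as small as possible.

If $\delta\neq\mu$ and $A_{\mu\delta}\neq0$, then $\delta<\mu$ and
$\delta\not\to\nu$, so $B_{\delta\nu}=0$. If $\delta\neq\nu$ and
$A_{\delta\nu}\neq0$, then $\delta>\nu$ and $\mu\not\to\delta$, so
$B_{\mu\delta}=0$. Hence the $(\mu,\nu)$ block of $AB=BA$ reads
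\begin{equation}\label{e:block}
A_{\mu\mu}B_{\mu\nu}=B_{\mu\nu}A_{\nu\nu}\,.
\end{equation}
Take a left Perron vector $u$ of $A_{\mu\mu}$ and a right Perron vector $v$ of
$A_{\nu\nu}$. Then $\alpha^\mu\,u^TB_{\mu\nu}v=\alpha^\nu\,u^TB_{\mu\nu}v$ and
$u^TB_{\mu\nu}v>0$. So $\alpha^\mu=\alpha^\nu$ although $\mu\neq\nu$, a
contradiction.
\end{proof}

The second lemma is the easy half of the well-known description of supports of
eigenvectors.

\begin{lemma}\label{l:support}
Let $A$ have distinct roots, and let $x$ be an eigenvector with eigenvalue
$\lambda$. Then $\supp x=\intl(\nu)$ and $\lambda=\alpha^\nu$ for some premier
spectral class $\nu$.
\end{lemma}

\begin{proof}
Since $a_{ij}x_j\leq\lambda x_i$, every node with access to $\supp x$ lies in
$\supp x$. In particular, $\supp x$ is a union of classes. Each of these
classes $\mu$ satisfies $A_{\mu\mu}x_\mu\leq\lambda x_\mu$, with equality if
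$\mu$ is final, i.e.\ has access to no other class in $\supp x$.
By~\eqref{e:pf}, $\alpha^\mu\leq\lambda$, with equality if $\mu$ is final. As
the roots are distinct, there is just one final class $\nu$. Therefore
$\supp x=\intl(\nu)$, and $\alpha^\mu<\alpha^\nu=\lambda$ for the other classes
$\mu$ in $\supp x$.
\end{proof}

We come to the main theorem. By a \emph{polynomial} $p$ we mean a max
polynomial in max algebra, and any real polynomial with
$p(A_1,\ldots,A_r)\geq0$ in nonnegative algebra.

\begin{theorem}\label{t:main}
In either algebra, let $A_1,\ldots,A_r\in\Rpnn$ commute in pairs, let each of
them have distinct roots, and put $C=A_1+\cdots+A_r$. Then:
\begin{enumerate}[(i)]
\item The matrices $A_1,\ldots,A_r,C$ have the same classes;
\item Their reduced digraphs have the same transitive closure;
\item They have the same spectral classes, and these are premier spectral for
each of the $r+1$ matrices. Moreover, $A_1,\ldots,A_r$ have equally many
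eigenvalues;
\item Let $\alpha_i^\nu$ be the Perron root of the class $\nu$ of $A_i$. For
any polynomial $p$, the eigenvalues of $p(A_1,\ldots,A_r)$ are exactly the
numbers $p(\alpha_1^\nu,\ldots,\alpha_r^\nu)$, where $\nu$ runs over the common
spectral classes.
\end{enumerate}
\end{theorem}

\begin{proof}
(i), (ii) By Lemma~\ref{l:access}, the digraphs of $A_1,\ldots,A_r$ define the
same access relation on $N$. So does their union, which is the digraph of $C$.

\smallskip
For the other two parts we use the following claim.
\begin{quote}
$(*)$ If $\nu$ is spectral for one of the $A_i$, then it is premier spectral
for all of them, and there is a nonzero $x\in\Rpn$ with $A_ix=\alpha_i^\nu x$
for all $i$.
\end{quote}
Say that $\nu$ is spectral for $A_1$, and consider the closed cone
\[
K=\{x\in\Rpn\mid \supp x\subseteq\intl(\nu),\ A_1x\geq\alpha_1^\nu x\}\,.
\]
It contains a right Perron vector of $(A_1)_{\nu\nu}$, extended by zeros. Each
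$A_i$ preserves the first condition by (ii), and the second by commutativity.
So Theorem~\ref{t:common} gives a common eigenvector $x\in K$. By
Lemma~\ref{l:support}, applied to each $A_i$, we have $\supp x=\intl(\mu)$ for
a class $\mu$ which is premier spectral for all $A_i$, and
$A_ix=\alpha_i^\mu x$. Now $x\in K$ says that $\mu\to\nu$ and
$\alpha_1^\mu\geq\alpha_1^\nu$. Since $\nu$ is premier spectral for $A_1$, we
get $\mu=\nu$, which proves $(*)$.

\smallskip
(iv) Let $P=p(A_1,\ldots,A_r)$. For a common spectral class $\nu$, the vector
in $(*)$ satisfies $Px=p(\alpha_1^\nu,\ldots,\alpha_r^\nu)x$. Conversely, let
$\lambda$ be an eigenvalue of $P$. The closed cone $V(P,\lambda)$ is invariant
under the $A_i$, so it contains a common eigenvector $x$. By
Lemma~\ref{l:support}, $\supp x=\intl(\nu)$ for a common spectral class $\nu$,
and $A_ix=\alpha_i^\nu x$ for all $i$. Hence
$\lambda=p(\alpha_1^\nu,\ldots,\alpha_r^\nu)$.

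\smallskip
(iii) By $(*)$, the $A_i$ have the same spectral classes, and by (iv) each
$A_i$ has exactly one eigenvalue for each of them. It remains to consider $C$.
For any class $\mu$, the irreducible blocks $(A_i)_{\mu\mu}$ commute, being
diagonal blocks of commuting block triangular matrices. They have a common
eigenvector, so by~\eqref{e:pf} the Perron root of $C_{\mu\mu}$ is
\[
\gamma^\mu=\alpha_1^\mu+\cdots+\alpha_r^\mu\,.
\]
In both algebras, $\gamma^\mu<\gamma^\nu$ whenever $\alpha_i^\mu<\alpha_i^\nu$
for all $i$. Thus, by $(*)$, a spectral class of $A_1$ is premier spectral for
$C$.

Finally, suppose that $\nu$ is not spectral for $A_1$. Let $\mu$ be the class
in $I=\intl(\nu)$ with the largest $\alpha_1^\mu$, so that $\mu\neq\nu$. No
edge enters $I$ from outside, so the principal submatrices $A_i[I,I]$ commute,
and so do their transposes. These transposes have the classes in $I$, with the
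same Perron roots and with access reversed. The class $\mu$ is spectral for
$A_1[I,I]^T$, hence premier spectral for every $A_i[I,I]^T$, by $(*)$ applied
to the transposes. In their digraphs $\nu$ has access to $\mu$, so
$\alpha_i^\nu<\alpha_i^\mu$ for all $i$. Therefore $\gamma^\nu<\gamma^\mu$, and
$\nu$ is not spectral for $C$.
\end{proof}

\section{Common eigennodes in max algebra}\label{s:nodes}

In this section $+$ is the maximum. A cycle in the digraph of $A$ is
\emph{critical} if its geometric mean is the Perron root of $A$, and the nodes
on critical cycles are the \emph{eigennodes} of $A$. The next result
is~\cite[Theorem~5.5]{KSS}. The scaling and the passage to entries equal to $1$
are taken from that paper. We replace its search through induced subgraphs by
the remark that $B$ maps $A$-stable sets to $A$-stable sets.

\begin{theorem}\label{t:nodes}
Let $A,B\in\Rpnn$ be nonzero, irreducible and commuting. Then some critical
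cycle of $B$ consists of eigennodes of $A$, and vice versa. In particular, $A$
and $B$ have a common eigennode.
\end{theorem}

\begin{proof}
Divide $A$ and $B$ by their Perron roots. By Theorem~\ref{t:common} and
Lemma~\ref{l:support}, there is a positive $x$ with $Ax=Bx=x$. Conjugation by
$\diag(x)$ preserves commutativity and the weights of cycles, so we may assume
that every row of $A$ and of $B$ has maximum $1$. Call an edge \emph{saturated}
if its weight is $1$. The critical cycles are then the cycles of saturated
edges.

For a nonempty $U\subseteq N$, let
$UA=\{j\mid a_{ij}=1\text{ for some }i\in U\}$, and similarly for other
matrices. The sets $UA$ and $UB$ are nonempty. Since all entries are at most
$1$, we have $(UA)B=U(AB)=U(BA)=(UB)A$. Call a nonempty set $U$ \emph{stable}
if $UA\subseteq U$. For instance, $N$ is stable, and if $U$ is stable then so
is $UB$.

A minimal stable set $F$ consists of eigennodes of $A$. Indeed, for $j\in F$,
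the ends of the saturated walks of $A$ of positive length starting at $j$ form
a stable subset of $F$. This subset equals $F$, so it contains $j$.

Now choose successively minimal stable sets $F_0,\ldots,F_n$ with
$F_{k+1}\subseteq F_kB$. Going backwards from a node of $F_n$, we obtain a
saturated walk of $B$ through $n+1$ eigennodes of $A$. Two of these coincide,
so the walk contains a critical cycle of $B$. The other assertion follows by
symmetry.
\end{proof}

\section{The classical case}\label{s:classical}

In max algebra, Theorem~\ref{t:main} contains~\cite[Theorem~4.8]{KSS}. In
nonnegative algebra, \cite[Theorem~4.8A]{KSS} asserts (i), (ii) and (iv), and
that the $A_i$ have the same premier spectral classes, all of which are premier
spectral for $C$. The converse for $C$ is left out there, because its proof
uses that a maximum equals one of its terms. Part (iii) above supplies this
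converse, even for classes of $C$ that are only assumed spectral. Note that $C$
itself need not have distinct roots.

\begin{example}
In nonnegative algebra, the matrices
\[
A_1=\begin{pmatrix}2&0&0\\0&3&0\\1&2&1\end{pmatrix}
\quad\text{and}\quad
A_2=\begin{pmatrix}3&0&0\\0&2&0\\2&1&1\end{pmatrix}
\]
commute and have distinct roots, while the classes of $C=A_1+A_2$ have Perron
roots $5,5,2$. All three classes are premier spectral for $A_1$, $A_2$ and $C$.
The corresponding common eigenvectors are $(1,0,1)^T$, $(0,1,1)^T$ and
$(0,0,1)^T$. The eigenvector $(1,1,2)^T$ of $C$ is an eigenvector of neither
$A_1$ nor $A_2$, which shows why the proof of (iv) has to select a vector
within $V(P,\lambda)$.
\end{example}

\begin{thebibliography}{10}

\bibitem{AJM}
A.~Ali~M, S.~Jayaraman and H.~Mukherjee.
\newblock {\em Simultaneous triangularization over max-algebras}.
\newblock E-print arXiv:2510.07855, 2025.

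\bibitem{BP}
A.~Berman and R.~J. Plemmons.
\newblock {\em Nonnegative Matrices in the Mathematical Sciences}.
\newblock SIAM, 1994.

\bibitem{But}
P.~Butkovi\v{c}.
\newblock {\em Max-linear Systems: Theory and Algorithms}.
\newblock Springer, 2010.

\bibitem{Fro}
F.~G. Frobenius.
\newblock {\em \"Uber vertauschbare Matrizen}.
\newblock Sitzungsber. K\"on. Preuss. Akad. Wiss. Berlin, 601--614, 1896.

\bibitem{KSS}
R.~D. Katz, H.~Schneider and S.~Sergeev.
\newblock {\em On commuting matrices in max algebra and in classical
nonnegative algebra}.
\newblock Linear Algebra Appl., 436(2):276--292, 2012.
\newblock Statements are cited from the e-print arXiv:1005.1424 of May 2010.

\bibitem{MPS}
S.~M. Manjegani, A.~Peperko and H.~Shokooh Saljooghi.
\newblock {\em Asymptotic formulae and inequalities for point spectrum in max
algebra}.
\newblock E-print arXiv:2111.04358, 2021.

\bibitem{Sch}
H.~Schneider.
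\newblock {\em Spectral theory of reducible nonnegative matrices in classical
and max linear algebra: an exploration}.
\newblock Lecture slides, Shanghai and Moscow, July 2007.
\newblock \texttt{people.math.wisc.edu/hans/mostlk4.pdf}.

\bibitem{SLS}
G.~B. Shpiz, G.~L. Litvinov and S.~N. Sergeev.
\newblock {\em On common eigenvectors for semigroups of matrices in tropical
and traditional linear algebra}.
\newblock Linear Algebra Appl., 439(6):1651--1656, 2013.
\newblock Statements are cited from the e-print arXiv:1211.2316.

\bibitem{Wie}
H.~Wielandt.
\newblock {\em Unzerlegbare, nicht negative Matrizen}.
\newblock Math. Z., 52:642--648, 1950.

\end{thebibliography}

\end{document}
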